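\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{obs}[subsection]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\US}{\mathbf{S}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cx}{\textsc{cx}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[Central cross-cuts]{Central cross-cuts make submanifolds cylindrical or quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose a complete connected $C^1$ immersed submanifold of $\R^N$, of dimension at least two, has a compact transverse hyperplane section, and that all such sections are centrally symmetric. We show that it is a cylinder over a central set, or a quadric. This proves a conjecture of B.~Solomon, and extends it to every codimension, with no general position assumption. We also show that a non-planar compact set whose hyperplane sections are all central is a union of concentric homothetic ellipsoids.
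\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Call a subset of $\R^N$ \emph{central} if reflection through some point, its \emph{center}, carries it onto itself. The compact hyperplane sections of an ellipsoid, a paraboloid or a hyperboloid are central. So are those of a cylinder over a compact central set.

\emph{Does anything else behave this way?}

For convex bodies in $\R^N$, $N\ge3$, the answer is classical: central sections force an ellipsoid. This goes back to Brunn \cite{brunn} and Blaschke \cite{blaschke}, and Olovjanischnikoff \cite{olov} proved it with no smoothness assumption. The survey \cite{soltan} describes later refinements.

Solomon took up the question for non-convex hypersurfaces. He treated hypersurfaces of revolution in \cite{sor}. In \cite{cpo} he showed that a complete $C^2$ surface in $\R^3$ is a cylinder or a quadric if it meets some plane transversally in an oval and all such ovals are central. Gur \cite{gur} extended that theorem to ovaloids in higher dimensions. In \cite{fig8}, Solomon allowed one kind of non-convex section: a complete $C^2$ surface in general position, with central compact sections, is a cylinder if one of them is a clean figure-8. He conjectured there that cylinders and quadrics are the only examples in any dimension, whatever the sections look like \cite[Conjecture 3.5]{fig8}.

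We prove the conjecture. Our main result, Theorem \ref{thm:main}, says more: \emph{if a complete connected $C^1$ immersion $M^n\to\R^N$, $n\ge2$, has a compact transverse section, and all such sections are central, then its image is a central cylinder or a quadric.} The codimension is arbitrary, and the sections may have any topology and any self-intersections.

Section \ref{sec:tubes} contains the local theory, which concerns sets and needs only a Lipschitz condition. The main step is Lemma \ref{lem:dich}. Tilt a hyperplane about the center of its section. \emph{Either the center stays put to first order, or its velocity generates a full rotation group of the section.} The first alternative leads to cylinders and the second to quadrics. Section \ref{sec:main} passes from this local statement to complete immersions.

\emph{Must a set with central hyperplane sections be central itself?} Solomon raises this for $N\ge3$ in the introduction to \cite{fig8}. Section \ref{sec:compact} shows that the answer is yes for compact sets, by extending Brunn's theorem to them. It also gives an unbounded closed set in $\R^3$ for which the answer is no.

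Several ideas come from earlier work. Differentiating the symmetry of a tilted section is the method of \cite{cpo}, where it is applied to support functions of ovals. Our Lemma \ref{lem:cyl} adapts the reflection and farthest-point arguments of \cite[Lemma 3.9]{fig8}, and both of those papers end with a continuation argument, as we do. Ivanov, Mamaev and Nordskova use polynomial vector fields tangent to a section in their work on Banach's isometric subspace problem \cite{imn1}. Their local Blaschke--Kakutani theorem \cite{imn2} has a cylinder/ellipsoid alternative like ours, for sections of a convex body through a fixed point. It contains counterparts of Lemma \ref{lem:quad} and of the connectedness argument that ends \S\ref{sec:tubes}.

\section{Tubes and symmetry}\label{sec:tubes}

Fix $m\ge2$. We write points of $\R^{m+1}$ as $(x,z)\in\R^m\times\R$ and call $z$ the \emph{height}. A \emph{flat} is an affine subspace. Distances and limits of compact sets refer to the Hausdorff metric.

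\begin{definition}[Round sets]
An \emph{ellipsoid} is the image of the unit sphere of $\R^d$, for some $d\ge2$, under an injective affine map. Its convex hull is a \emph{solid ellipsoid}. A compact set is \emph{round} if it has the form
\begin{equation}\label{eqn:round}
\{c+Tw:\ w\in\R^d,\ |w|\in\Sigma\},
\end{equation}
where $d\ge2$, $T$ is linear and injective, and $1\in\Sigma\subset[0,1]$. A round set is thus a union of concentric homothetic ellipsoids, possibly together with their center. We call the outermost ellipsoid its \emph{rim}.
\end{definition}

\begin{obs}\label{obs:limits}
The centers of two non-empty compact central sets are no farther apart than the sets are. A limit of such sets is central. A limit of round sets is round or lies in a line.
\end{obs}

\begin{proof}
The center $c$ of $Y$ satisfies $2\,c\cdot u=\max_{y\in Y}y\cdot u+\min_{y\in Y}y\cdot u$ for every $u$. This gives the first claim, and the second follows. For the third, pass to a subsequence along which $d$ is constant and $c$, $T$, $\Sigma$ converge. The limit has the form \eqref{eqn:round}, except that $T$ may have a kernel. In that case the limit is a solid ellipsoid, a segment or a point.
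\end{proof}

\begin{definition}[Tube]
A \emph{tube} is a non-empty compact set $X\subset\R^m\times[-a,a]$ which, for some $\Lambda>0$, is a union of \emph{strands}
\[
\{(\gamma(z),z):|z|\le a\},\qquad \gamma\colon[-a,a]\to\R^m\ \text{ $\Lambda$-Lipschitz}.
\]
Choose $R$ with $|x|\le R$ on $X$. An affine function $\ell(x)=t+\xi\cdot x$, which we identify with $(t,\xi)$, is \emph{shallow} if $|t|+R|\xi|<a$ and $\Lambda|\xi|<1/2$. Its graph is a hyperplane $P_\ell$ of \emph{slope} $\xi$. We put
\[
X_\ell:=X\cap P_\ell,\qquad Y_\ell:=\{x:(x,\ell(x))\in X\}.
\]
\end{definition}

Strands may cross or merge. The sets $X_\ell$ and $Y_\ell$ are affinely isomorphic.

\begin{obs}\label{obs:lip}
When $\ell$ is shallow, $P_\ell$ meets each strand exactly once. When $\ell'$ is shallow too,
\begin{equation}\label{eqn:lip}
\dist(x,Y_{\ell'})\le2\Lambda\,|\ell(x)-\ell'(x)|\qquad\text{for all }x\in Y_\ell .
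\end{equation}
In particular, $Y_\ell$ is a Lipschitz function of $\ell$.
\end{obs}

\begin{proof}
The map $\ell\circ\gamma$ is a contraction of $[-a,a]$, so it has a unique fixed point $z$. Let $z'$ be that of $\ell'\circ\gamma$, and put $x=\gamma(z)$. Then $|z-z'|\le|\ell(x)-\ell'(x)|+\frac12|z-z'|$, while $|x-\gamma(z')|\le\Lambda|z-z'|$.
\end{proof}

Here is the principal result of this section.

\begin{prop}[Tube theorem]\label{prop:tube}
Let $X$ be a tube. Suppose $X_0$ does not lie in a line, and $X_\ell$ is central for all $\ell$ near $0$. Then at least one of the following holds.
\begin{itemize}
\item[a)] There is a vector $v$ of height $1$ such that $X_\ell=(X_0+\R v)\cap P_\ell$ for all $\ell$ near $0$.
\item[b)] There are a flat $S$ and a quadratic polynomial $Q$ on $S$ such that, for all $\ell$ near $0$, the set $X_\ell$ is round, spans $S\cap P_\ell$, and has convex hull $\{p\in S\cap P_\ell:Q(p)\le0\}$.
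\end{itemize}
\end{prop}

We assume these hypotheses for the rest of the section. Fix a connected open neighborhood $\mathcal U$ of $0$, consisting of shallow functions $\ell$ for which $Y_\ell$ is central and does not lie in a line. Write $c(\ell)=c(t,\xi)\in\R^m$ for the center of $Y_\ell$. By the two Observations, $c$ is Lipschitz. By Rademacher's theorem it is differentiable almost everywhere.

\begin{definition}[Stationary]
We call $\ell\in\mathcal U$ \emph{stationary} if $c$ is differentiable at $\ell$ and
\[
\frac{\partial c}{\partial\xi_i}-c_i\,\frac{\partial c}{\partial t}=0\quad\text{at $\ell$, for }i=1,\dots,m .
\]
This says that the center does not move, to first order, when $P_\ell$ tilts about it.
\end{definition}

\begin{lem}[Dichotomy]\label{lem:dich}
If $c$ is differentiable at $\ell$, then $\ell$ is stationary or $Y_\ell$ is round.
\end{lem}

\begin{proof}
Translate horizontally so that $c(\ell)=0$, and write $Y=Y_\ell$. For $\eta\in\R^m$, put $\ell_s(x)=\ell(x)+s\,\eta\cdot x$. Then $c(\ell_s)=sB\eta+o(s)$ for a linear map $B\colon\R^m\to\R^m$, and $\ell$ is stationary exactly when $B=0$.

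Take $y\in Y$ and $\eta\perp y$. Since $-y\in Y$ and $\ell_s(-y)=\ell(-y)$, we have $-y\in Y_{\ell_s}$. Its reflection
\[
y_s:=2c(\ell_s)+y=y+2sB\eta+o(s)
\]
therefore lies in $Y_{\ell_s}$. But $\ell_s(y_s)-\ell(y_s)=s\,\eta\cdot y_s=O(s^2)$, so \eqref{eqn:lip} puts $y_s$ within $O(s^2)$ of $Y$. Hence
\begin{equation}\label{eqn:tangent}
\dist(y+sB\eta,\,Y)=o(s)\qquad\text{whenever } y\in Y,\ \eta\perp y .
\end{equation}

Let $A$ be any skew-symmetric $m\times m$ matrix, and put $V=BA$. Taking $\eta=Ay$ in \eqref{eqn:tangent} shows that the linear vector field $y\mapsto Vy$ is tangent to $Y$. Its flow therefore preserves $Y$, by the following argument of Nagumo \cite{nagumo}. Given $y_0\in Y$, set $f(s)=\dist(e^{sV}y_0,Y)$. Applying \eqref{eqn:tangent} at a point of $Y$ nearest to $e^{sV}y_0$, we get
\[
f(s+h)\le(1+h\|V\|)f(s)+o(h)\qquad\text{as }h\downarrow0 .
\]
Gronwall's inequality gives $f(s)=0$ for $s\ge0$. Replacing $A$ by $-A$ handles $s\le0$.

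Let $L$ be the linear span of $Y$, so that $\dim L\ge2$. The linear automorphisms of $L$ that preserve $Y$ form a compact group, which preserves some inner product $g$ on $L$. So for every skew $A$, the map $BA$ preserves $L$ and is $g$-skew there. When $y\ne0$, the vectors $Ay$ fill out $y^\perp$. Thus
\[
B\eta\in L\quad\text{and}\quad g(B\eta,y)=0\qquad\text{whenever } 0\ne y\in L,\ \eta\perp y .
\]
Since $\dim L\ge2$, the spaces $y^\perp$ together span $\R^m$, and so $B$ maps $\R^m$ into $L$. Define a linear map $T\colon L\to\R^m$ by $\eta\cdot Ty=g(B\eta,y)$. We have just seen that $Ty$ is a multiple of $y$ for every $y\in L$. By linearity the multiple is a constant $\lambda$:
\[
g(B\eta,y)=\lambda\,\eta\cdot y\qquad\text{for all }\eta\in\R^m,\ y\in L .
\]
If $\lambda=0$, then $B=0$. If not, then $g(BAy,y')=\lambda\,Ay\cdot y'$ runs through all skew bilinear forms on $L$ as $A$ varies. The maps $BA|_L$ then fill out the Lie algebra of $\mathrm{SO}(L,g)$. So $Y$ is invariant under that group, and is round.
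\end{proof}

The next two lemmas follow up the two alternatives.

\begin{lem}[Cylinder lemma]\label{lem:cyl}
If almost every $\ell$ near $0$ is stationary, then conclusion \textup{(a)} of Proposition \ref{prop:tube} holds.
\end{lem}

\begin{proof}
Assume $c(0)=0$. The center of $X_\ell$ has height $s=t+\xi\cdot c(t,\xi)$. The map $\Phi(t,\xi)=(s,\xi)$ differs from the identity by a map whose Lipschitz constant is small near $0$. So it is a bi-Lipschitz change of coordinates there. At a stationary point, the vector $\partial_{\xi_i}-c_i\partial_t$ annihilates both $c$ and $s$, and $d\Phi$ sends it to $\partial_{\xi_i}$. The $\xi$-derivatives of the Lipschitz map $c\circ\Phi^{-1}$ thus vanish almost everywhere. It follows that $c\circ\Phi^{-1}(s,\xi)=c(s,0)$ on some box $|s|,|\xi|<\delta$.

Put $\mu(s)=(c(s,0),s)$. We have shown that when $|s|<\delta$, every hyperplane through $\mu(s)$ with slope $|\xi|<\delta$ cuts $X$ in a set centered at $\mu(s)$. Consequently, for such $s$ and any $p=(x,z)\in X$,
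\begin{equation}\label{eqn:reflect}
|z-s|<\delta\,|x-c(s,0)|\quad\Longrightarrow\quad 2\mu(s)-p\in X .
\end{equation}

Choose $p\in X_0$ as far as possible from the origin. Take small $s_1,s_2$ with mean $s_0$, and reflect $p$ successively through $\mu(s_0),\mu(s_1),\mu(s_0),\mu(s_2)$. All the points involved lie near $\pm p\ne0$, so \eqref{eqn:reflect} applies at each step. We arrive at $p+w\in X$, where
\[
w=2\bigl(\mu(s_1)+\mu(s_2)-2\mu(s_0)\bigr)
\]
is horizontal. The order $\mu(s_1),\mu(s_0),\mu(s_2),\mu(s_0)$ gives $p-w\in X$ instead. Both $p\pm w$ lie in $X_0$, so the choice of $p$ forces $w=0$. As $\mu$ is continuous, we conclude that $\mu(s)=sv$ for $|s|<\eps$, where $v$ has height $1$ and $0<\eps<\delta$.

Now let $y\ne0$ be a horizontal vector, and suppose $y+zv\in X$ with $|z|<\eps$. Reflect through $\mu(z)$ and then through $\mu((z+z')/2)$. By \eqref{eqn:reflect}, this gives $y+z'v\in X$ for all $z'$ near $z$. The set of $z\in(-\eps,\eps)$ with $y+zv\in X$ is therefore open as well as closed. It is empty or the whole interval.

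The same holds for $y=0$. Indeed, suppose a strand meets the axis $\R v$ within the slab $|z|<\eps$. Either it stays on the axis throughout the slab, or it has points in the slab that are off the axis but arbitrarily near it. In the latter case $X$ contains the segments through those points parallel to $v$, and hence their limit.

So $X$ agrees with $X_0+\R v$ in the slab, which gives (a).
\end{proof}

\begin{lem}[Quadric lemma]\label{lem:quad}
If $X_\ell$ is round for all $\ell$ near $0$, then conclusion \textup{(b)} of Proposition \ref{prop:tube} holds.
\end{lem}

\begin{proof}
For a hyperplane $P$ near $P_0$, let $E(P)$, $K(P)$ and $A(P)$ denote the rim, convex hull and affine hull of $X\cap P$. Put $d=\dim K(P_0)$. We consider only hyperplanes so near $P_0$ that $X\cap P$ is round and $\dim K(P)\ge d$.

Since $d\ge2$, the set $K(P)\cap P'$ is the convex hull of $E(P)\cap P'$, hence also of $X\cap P\cap P'$. By symmetry,
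\begin{equation}\label{eqn:compat}
K(P)\cap P'=K(P')\cap P .
\end{equation}
Say that $P$ \emph{cuts} a set if the set has points strictly on both sides of $P$. If $\dim K(P')=d$ and $P$ cuts $K(P')$, then the set \eqref{eqn:compat} has dimension $d-1\ge1$. It follows in that case that
\begin{equation}\label{eqn:cuts}
\dim K(P)=d,\qquad P'\text{ cuts }K(P),\qquad E(P)\cap P'=E(P')\cap P .
\end{equation}
We shall also use an elementary fact. A polynomial of degree at most two that vanishes on the boundary of a solid ellipsoid (or segment) and at one interior point vanishes on its affine hull.

\emph{Construction of $S$ and $Q$.}
Choose $P_1,P_2$ through the center $o$ of $K(P_0)$, meeting $A(P_0)$ in distinct $(d-1)$-flats. Let $h_i$ be an affine function with zero set $P_i$. By \eqref{eqn:cuts}, each $K(P_i)$ has dimension $d$, and it contains $o$ in its relative interior. Moreover $P_2$ cuts $K(P_1)$, because it cuts the subset $K(P_0)\cap P_1$. So $A(P_1)$ and $A(P_2)$ meet in a $(d-1)$-flat and span a $(d+1)$-flat $S$. This flat contains $A(P_0)\cap P_1$ and $A(P_0)\cap P_2$, hence all of $A(P_0)$.

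Let $e_i$ be the quadratic polynomial on $A(P_i)$ that vanishes on $E(P_i)$ and equals $-1$ at $o$. By \eqref{eqn:cuts} and the elementary fact, $e_1=e_2$ on $A(P_1)\cap A(P_2)$. In affine coordinates $(w,s_1,s_2)$ on $S$ with $A(P_i)=\{s_i=0\}$, the polynomial
\[
e_1(w,s_2)+e_2(w,s_1)-e_1(w,0)
\]
extends both. Pick $p\in E(P_0)\setminus(P_1\cup P_2)$. Adding a multiple of $h_1h_2$, we get a quadratic polynomial $Q$ on $S$ that extends $e_1$ and $e_2$ and vanishes at $p$.

\emph{Nearby sections.}
Every $P$ near enough to $P_0$ cuts $K(P_1)$ and $K(P_2)$. Then $\dim K(P)=d$, so $A(P)$ varies continuously with $P$. For $P$ in a smaller neighborhood $\mathcal V$ of $P_0$, the flats $A(P)\cap P_i\subset A(P_i)$, $i=1,2$, are therefore distinct hyperplanes of $A(P)$ that share a relative interior point $o_P$ of $K(P)$. They span $A(P)$, so $A(P)\subset S$. Counting dimensions, $A(P)=S\cap P$.

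We have $Q(o_P)=e_1(o_P)<0$. Let $e$ be the quadratic polynomial on $A(P)$ that vanishes on $E(P)$ and agrees with $Q$ at $o_P$. Then $Q-e$ vanishes on both flats $A(P)\cap P_i$, so on $A(P)$ it is a constant multiple of $h_1h_2$. This proves:

\emph{If $P\in\mathcal V$ and $Q$ vanishes at one point of $E(P)\setminus(P_1\cup P_2)$, then $K(P)=\{Q\le0\}\cap P$ and $Q$ vanishes on all of $E(P)$.}

Choose $P_3\in\mathcal V$ through $p$ that cuts $K(P_0)$. By \eqref{eqn:cuts}, $p\in E(P_3)$, and so $Q$ vanishes on $E(P_3)$. Also $P_0$ cuts $K(P_3)$, so it crosses $E(P_3)$ transversally at $p$. Every $P$ near enough to $P_0$ thus cuts $K(P_3)$ and meets $E(P_3)$ at a point near $p$. That point lies in $E(P)\setminus(P_1\cup P_2)$, and $Q$ vanishes there. The italicized statement now gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tube}]
Let $\mathcal N$ be the set of $\ell\in\mathcal U$ for which $X_\ell$ is not round. It is open by Observation \ref{obs:limits}. If $0\in\mathcal N$, then Lemmas \ref{lem:dich} and \ref{lem:cyl} give (a). If $\mathcal N$ is empty, Lemma \ref{lem:quad} gives (b). We show that nothing else can happen.

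Suppose $0\notin\mathcal N$, and let $\mathcal N_0$ be a component of $\mathcal N$. For $\ell\in\mathcal N_0$, the shear $(x,z)\mapsto(x,z-\ell(x))$ takes the part of $X$ in a thin slab about $P_\ell$ to a tube, with $2\Lambda$ in place of $\Lambda$. By the case already settled, there is a cylinder $Z=X_\ell+\R v$ with $X_{\ell'}=Z\cap P_{\ell'}$ for all $\ell'$ near $\ell$. Parallel sections of $Z$ differ by translations along $v$, so any open set of these sections determines $Z$. Hence one cylinder $Z$ serves for all of $\mathcal N_0$. For the same reason, the Lipschitz bound \eqref{eqn:lip} keeps the angle between $v$ and $P_\ell$ bounded away from zero on $\mathcal N_0$.

Since $\mathcal U$ is connected, $\mathcal N_0$ has a boundary point $\ell_*\in\mathcal U\setminus\mathcal N$. Then $v$ is transverse to $P_{\ell_*}$, and $X_{\ell_*}=Z\cap P_{\ell_*}$ by continuity. The round set $X_{\ell_*}$ is thus affinely isomorphic to the non-round sections $X_\ell$, $\ell\in\mathcal N_0$. This is a contradiction.
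\end{proof}

\section{Main Result}\label{sec:main}

Let $M$ be a connected smooth manifold without boundary, of dimension $n\ge2$, and let $F\colon M\to\R^N$ be a $C^1$ immersion. We call $F$ \emph{complete} if the path metric it induces on $M$ is complete.

\begin{definition}[Cross-cut]
A \emph{cross-cut} of $F$ relative to a hyperplane $P$ is a compact component $\G$ of $F^{-1}(P)$ along which $F$ is transverse to $P$. We call it \emph{central} if the set $F(\G)$ is central.
\end{definition}

A cross-cut is a closed connected $C^1$ manifold of dimension $n-1$. Take coordinates $(x,z)\in\R^m\times\R$, $m=N-1$, in which $P=\{z=0\}$, and write $h=z\circ F$. Near $\G$ there is a smooth vector field on which $dh$ is positive. Its flow, reparametrized by height, gives a \emph{collar}: a $C^1$ embedding
\[
\psi\colon\G\times[-a,a]\to M,\qquad\psi(p,0)=p,\qquad h(\psi(p,s))=s .
\]
The image $X$ of $F\circ\psi$ is a tube, with strands $F\circ\psi(p,\cdot)$. A shallow hyperplane $P_\ell$ crosses each strand once, and transversally. Its preimage in the collar is therefore a graph over $\G$. \emph{So each shallow section $X_\ell$ is the image of a cross-cut.} With Observations \ref{obs:limits} and \ref{obs:lip}, this gives

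\begin{obs}\label{obs:dense}
If all cross-cuts relative to a dense set of hyperplanes are central, then all cross-cuts are central.
\end{obs}

\begin{definition}[The two models]
A \emph{central cylinder} is a set $Y+\R v$, where $Y$ is a compact central subset of a hyperplane transverse to $v$. A \emph{tubular quadric} of dimension $n$ is a subset of an $(n+1)$-flat that is given, in suitable affine coordinates $(y,z)\in\R^n\times\R$, by one of
\[
|y|^2=1-z^2,\qquad |y|^2=z,\qquad |y|^2=1+z^2,\qquad |y|^2=z^2-1\ \ (z>0).
\]
\end{definition}

The names come from \cite{fig8}. The normal form displayed there omits the paraboloid, whose cross-cuts are ellipsoids and which must of course be included.

\begin{thm}[Main Result]\label{thm:main}
Let $F\colon M^n\to\R^N$, $n\ge2$, be a complete $C^1$ immersion of a connected manifold. Suppose that $F$ has a cross-cut $\G$, and that all its cross-cuts are central. Then $F(M)$ is a central cylinder $F(\G)+\R v$, or a tubular quadric of dimension $n$.

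The first alternative holds whenever $F(\G)$ is not an $(n-1)$-dimensional ellipsoid.
\end{thm}

We keep the coordinates above and begin with the local form of the theorem.

\begin{lem}[Local model]\label{lem:local}
Under the hypotheses of Theorem \ref{thm:main}, the cross-cuts $\G_s=\psi(\G\times\{s\})$ in a collar satisfy
\begin{equation}\label{eqn:model}
F(\G_s)=\mu(s)+\sqrt{q(s)}\;Y
\end{equation}
for all $s$ near $0$. Here $\mu$ is affine, $q$ is a polynomial of degree at most two with $q(0)>0$, and $Y\subset\R^m\times\{0\}$ has center $0$ and diameter $1$. Moreover, $q$ is constant unless $Y$ is an $(n-1)$-dimensional ellipsoid.
\end{lem}

\begin{proof}
A closed manifold of positive dimension does not immerse in a line, so Proposition \ref{prop:tube} applies to the tube $X$. Its conclusion (a) gives \eqref{eqn:model} with $q$ constant.

Suppose (b) holds, and let $F(\G_s)$ span a flat of dimension $d$. The closed manifold $\G_s$ immerses in that flat, so $d\ge n$. The set $F(\G_s)$ has Hausdorff dimension $n-1$ and contains a rim of dimension $d-1$, so $d\le n$. Thus $F(\G_s)$ is a connected round set of measure zero in an $n$-flat. It must equal its rim.

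Let $L$ be the space of horizontal vectors parallel to $S$. The quadratic part of $Q$ restricts to a positive definite form $g$ on $L$. Completing the square, we can write $Q(\mu(s)+y)=g(y)-q(s)$ for $y\in L$, where $\mu$ is affine, $\mu(s)$ has height $s$, and $\deg q\le2$. This gives \eqref{eqn:model} with $Y=\{g=1\}$, and we rescale to make the diameter $1$.
\end{proof}

\begin{proof}[Proof of Main Result]
Consider the horizontal cross-cuts whose images are homothetic to $F(\G)$, translates included. By Lemma \ref{lem:local}, their union is open in $M$. Let $\Omega$ be the component of that union containing $\G$.

Distinct horizontal cross-cuts have disjoint collars. Collapsing each cross-cut in $\Omega$ to a point therefore yields a connected Hausdorff 1-manifold, on which $h$ induces a local homeomorphism to $\R$. Such a map is injective. So $\Omega$ contains exactly one horizontal cross-cut $\G_s$ for each height $s$ in an open interval $(\alpha,\beta)\ni0$. The collars show that $h\colon\Omega\to(\alpha,\beta)$ is proper.

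In \eqref{eqn:model}, $\mu(s)$ is the center of $F(\G_s)$ and $\sqrt{q(s)}$ is its diameter. The local formulas therefore agree on overlaps, and one formula \eqref{eqn:model} holds on all of $(\alpha,\beta)$. After an affine change of coordinates preserving heights, we may assume $\mu(s)=(0,s)$.

\emph{Meridians.}
Put $\rho(x,z)=x/\sqrt{q(z)}$. The $C^1$ map $\rho\circ F$ sends $\Omega$ into $Y$, which has Hausdorff dimension $n-1$. So it has rank less than $n$ everywhere. The kernel of $d\rho$ is spanned by
\[
W(x,z)=\Bigl(\frac{q'(z)}{2q(z)}\,x,\ 1\Bigr),
\]
and hence $W$ is tangent to $F$ at every point of $\Omega$. It lifts to a continuous vector field on $\Omega$. Integral curves of the lift exist by Peano's theorem. They are unique because $W$ is smooth and $F$ is locally injective, and so they depend continuously on their initial points. They reach every height in $(\alpha,\beta)$ because $h$ is proper. We obtain a homeomorphism $\Psi\colon\G\times(\alpha,\beta)\to\Omega$ with
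\begin{equation}\label{eqn:psi}
F(\Psi(p,s))=\bigl(\sqrt{q(s)/q(0)}\;x(p),\ s\bigr),
\end{equation}
where $F(p)=(x(p),0)$.

\emph{A finite end.}
Suppose $\beta<\infty$. The function $\sqrt q$ is continuous and piecewise monotone on $[0,\beta]$. So the length of $\Psi(p,\cdot)$ over $[s,\beta)$ tends to zero as $s\to\beta$, uniformly in $p$. By completeness, $\Psi$ extends continuously to $\G\times(\alpha,\beta]$, and \eqref{eqn:psi} still holds. Put $\G_\beta=\Psi(\G\times\{\beta\})$.

We claim that $q(\beta)=0$. Otherwise the right side of \eqref{eqn:psi} is a $C^1$ immersion up to $s=\beta$. Since $F$ is locally a $C^1$ embedding, the same is true of $\Psi$. Then $h$ has no critical point on $\G_\beta$, and $\Psi(\cdot,\beta)$ is a local diffeomorphism into the regular part of $h^{-1}(\beta)$. This makes $\G_\beta$ compact, connected and open in $h^{-1}(\beta)$. So $\G_\beta$ is a horizontal cross-cut, with image homothetic to $F(\G)$. Lying in the closure of $\Omega$, it belongs to $\Omega$, which is impossible at height $\beta$.

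Thus $q(\beta)=0$. In particular $q$ is not constant, and $Y$ is an ellipsoid $\{g=1\}$ spanning an $n$-dimensional horizontal subspace $L$. Since $F$ is locally injective and is constant on the connected set $\G_\beta$, that set is a single point $o$. Let $D$ be an open neighborhood of $o$ that $F$ embeds. It contains $\G_s$ for all $s$ near $\beta$.

If $q'(\beta)=0$, then $q(s)=k^2(\beta-s)^2$ with $k>0$. In that case $F(D)$ contains segments leaving $F(o)$ in all the directions $(ky,-1)$, $y\in Y$. These span a space of dimension $n+1$, yet they are all tangent to the $n$-manifold $F(D)$. So $q'(\beta)\ne0$.

The quadric $\{(y,z)\in L\times\R:g(y)=q(z)\}$ is therefore a smooth $n$-manifold near $F(o)$. For small $\eps>0$, the map $F|_D$ sends
\[
\{o\}\cup\bigcup_{\beta-\eps<s<\beta}\G_s
\]
onto an open neighborhood of $F(o)$ in this quadric. By invariance of domain, the displayed set is open in $M$. Hence $\Omega\cup\{o\}$ is open.

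\emph{Conclusion.}
The same analysis applies when $\alpha$ is finite. So the closure of $\Omega$ is obtained by adding one point for each finite end of $(\alpha,\beta)$, and this closure is open. As $M$ is connected, it is all of $M$.

If $q$ is constant, both ends are infinite, and $F(M)$ is the cylinder over $F(\G)$. If not, then $(\alpha,\beta)$ is a component of $\{q>0\}$ whose finite endpoints are simple zeros of $q$. The set $F(M)$ is then the part of $\{g(y)=q(z)\}$ lying over the closure of $(\alpha,\beta)$, and that is a tubular quadric.
\end{proof}

\begin{rem}
The proof uses centrality only for cross-cuts near those that are parallel and homothetic to $F(\G)$. In particular, it suffices to assume it for hyperplanes nearly parallel to $P$. On the other hand, we cannot weaken $C^1$ to Lipschitz, as one nappe of a circular cone shows. Nor can we allow $n=1$, since the cross-cuts of any curve are points.
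\end{rem}

It remains to compare our hypothesis with Solomon's. In \cite{fig8}, an immersed hypersurface has \emph{general position} if its normals at distinct preimages of any one point are linearly independent. A cross-cut relative to $P$ is \emph{clean} if the union of the hypersurface and $P$ has general position. The immersion has the \emph{central cross-cut property} \cx\ if it has a clean cross-cut and all clean cross-cuts are central. As in the main theorem of that paper, we take the immersion to be $C^2$ and $M$ to be connected.

\begin{cor}[Solomon's conjecture]\label{cor:conj}
For every $n\ge2$, the image of a complete $C^2$ immersion $F\colon M^n\to\R^{n+1}$ with \cx\ is a central cylinder or a tubular quadric.
\end{cor}

\begin{proof}
A clean cross-cut exists, so $F$ has general position. For $1\le k\le n+1$, the $k$-tuples of distinct points of $M$ with a common image then form a $C^2$ manifold $M_k$ of dimension $n+1-k$, possibly empty. There are no such tuples for larger $k$. The common image defines an immersion of $M_k$, whose normal space is spanned by the $k$ normals to $F$.

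A hyperplane fails to be in general position with $F$ exactly when it is tangent to one of these immersions. The hyperplanes tangent to $M_k$ are parametrized by its unit normal bundle. This is a $C^1$ manifold of dimension $n$, and it maps in a $C^1$ way into the $(n+1)$-manifold of hyperplanes. So almost every hyperplane is in general position with $F$. By \cx\ and Observation \ref{obs:dense}, all cross-cuts are central, and Theorem \ref{thm:main} applies.
\end{proof}

A figure-8 is not an ellipse, so the last sentence of Theorem \ref{thm:main} also recovers the main result of \cite{fig8}.

\section{Compact sets}\label{sec:compact}

We do not know how far the Lipschitz condition in Proposition \ref{prop:tube} can be relaxed. When the set is compact and \emph{all} its sections are central, however, a different argument needs no regularity at all.

\begin{thm}\label{thm:compact}
Suppose $X\subset\R^N$ is compact, does not lie in a $2$-flat, and meets each hyperplane in a central or empty set. Then $X$ is round.
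\end{thm}

\begin{proof}
Passing to the affine hull, we may assume that $X$ spans $\R^N$, with $N\ge3$. After an affine map, the solid ellipsoid of least volume containing $X$ is the unit ball. Put $Z=X\cap\US^{N-1}$. By John's theorem \cite{john}, there are finitely many $u_i\in Z$ and $\lambda_i>0$ with $\sum\lambda_iu_i=0$ and $\sum\lambda_i\,u_i\otimes u_i=I$. In particular, the origin is interior to $\conv Z$.

\emph{Claim 1. Let $A\ne\R^N$ be a flat, and let $o$ be its point nearest the origin. If $o\in\conv(Z\cap A)$, then $X\cap A$ and $Z\cap A$ are symmetric about $o$.}

Choose a hyperplane $P\supset A$ whose point nearest the origin is also $o$, and let $c$ be the center of $X\cap P$. That set lies within distance $\rho=\sqrt{1-|o|^2}$ of $o$. Write $o=\sum t_ip_i$ as a convex combination of points $p_i\in Z\cap A$. Each $2c-p_i$ lies in $X\cap P$, so
\[
\rho^2\ge\sum t_i\,|2(c-o)-(p_i-o)|^2=4|c-o|^2+\rho^2 .
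\]
Hence $c=o$. Reflection through $o$ preserves $A$ and $A\cap\US^{N-1}$, which proves the Claim.

We shall show that $Z=\US^{N-1}$. Put
\[
r=\min_{|u|=1}\ \max_{p\in Z}\ u\cdot p>0 .
\]
We must prove $r=1$, so suppose $r<1$ and set $s=\sqrt{1-r^2}$. Call a unit vector $u$ \emph{minimal} if it attains the minimum. The set $\conv Z$ contains the ball of radius $r$ about the origin. So for minimal $u$, the point $ru$ lies in the convex hull of $Z\cap\{p:u\cdot p=r\}$. By Claim 1, $Z$ contains a pair $ru\pm se$, where $e\perp u$ is a unit vector.

\emph{Claim 2. If $u$ is minimal and $ru\pm se\in Z$ is such a pair, then every $b\in Z$ with $|b\cdot e|<s$ has $b\cdot u=r$.}

Otherwise $b\cdot u<r$. Write $b=ru+\beta e+\gamma w$, where $|\beta|<s$, $\gamma>0$, and $w\perp e$ is a unit vector with $w\cdot u<0$. In the $2$-flat through $b$ and $ru\pm se$, the point nearest the origin is
\[
o=ru+\kappa w,\qquad\kappa=-r\,u\cdot w>0 .
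\]
The equation $|b|=1$ reads $\gamma(\gamma-2\kappa)=s^2-\beta^2$, so $\gamma>2\kappa$. Hence
\[
o=\frac\kappa\gamma\,b+\Bigl(1-\frac\kappa\gamma\Bigr)\Bigl(ru-\frac{\beta\kappa}{\gamma-\kappa}\,e\Bigr)
\]
lies in the triangle with vertices $b$ and $ru\pm se$. By Claim 1, $2o-b\in Z$. But
\[
(2o-b)\cdot u=r+(2\kappa-\gamma)\,w\cdot u>r ,
\]
contrary to the minimality of $u$. This proves Claim 2.

Fix such $u$ and $e$. If $v\perp e$ is a unit vector, then a point $p\in\US^{N-1}$ with $|p\cdot e|\ge s$ satisfies $v\cdot p\le r$, with equality only for $p=rv\pm se$. Take $v=-u$. By Claim 2, the points of $Z$ with $|p\cdot e|<s$ have $v\cdot p=-r$. So $-u$ is minimal, and its pair must be $-ru\pm se$. Applying Claim 2 to both $u$ and $-u$, we find that
\begin{equation}\label{eqn:band}
|p\cdot e|\ge s\qquad\text{for all }p\in Z .
\end{equation}
It follows in the same way that every unit vector $v\perp e$ is minimal, with $rv\pm se\in Z$.

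Since $N\ge3$, we can choose orthonormal vectors $v,v'\perp e$. For small $\theta>0$, the points
\[
a=rv-se,\qquad b_\pm=r(v\cos\theta\pm v'\sin\theta)+se
\]
of $Z$ form an acute isosceles triangle. Its circumcenter $o$ is the point of its plane nearest the origin. It lies on the open segment from $a$ to the midpoint of $b_+b_-$, and is nearer to the latter. So $0<o\cdot e<s$. By Claim 1, $2o-b_+\in Z$, and this violates \eqref{eqn:band}. We conclude that $Z=\US^{N-1}$.

Finally, let $p\in X$, and let $p'\ne p$ have $|p'|=|p|$. The line through $p$ and $p'$ comes nearest the origin at their midpoint, which lies between two points of $Z$ on that line. Claim 1 gives $p'\in X$. So $X$ is a union of spheres about the origin, possibly together with the origin.
\end{proof}

A set lying in a hyperplane is one of its own sections, so we get

\begin{cor}\label{cor:compact}
When $N\ge3$, a non-empty compact subset of $\R^N$ that meets each hyperplane in a central or empty set is central.
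\end{cor}

Compactness cannot be replaced by closedness.

\begin{eg}
We construct a closed discrete set $X\subset\R^3$ that is not central, although all its non-empty plane sections are. It is the union of an increasing sequence of finite sets $X_k$, none containing three collinear points.

Let $X_1$ be the vertex set of a tetrahedron. Keep a list $P_1,P_2,\dots$ of the planes spanned by points chosen so far, appending new planes as they arise. At step $k$, pick $c_k\in P_k$ and put
\[
X_{k+1}=X_k\cup\bigl(2c_k-(X_k\cap P_k)\bigr).
\]
If $c_k$ avoids finitely many lines in $P_k$, the added points miss $X_k$ and $P_1,\dots,P_{k-1}$, and they create no collinear triple. We may also require $|c_k|\ge10\,r_k$, where $r_k=\max_{p\in X_k}|p|$.

Each $X\cap P_k$ is then centered at $c_k$, and every other plane contains at most two points of $X$. The points added at step $k$ lie within $r_k$ of $2c_k$. For large $k$, their reflections through a given point lie within $2r_k$ of $-2c_k$, where $X$ has no points. So $X$ has no center.
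\end{eg}

\begin{thebibliography}{99}

\bibitem{blaschke} W.~Blaschke, \emph{\"Uber affine Geometrie XXII: Bestimmung der Fl\"achen mit zentrischen ebenen Schnitten}, Ber. Verh. S\"achs. Ges. Wiss. Leipzig \textbf{70} (1918).

\bibitem{brunn} H.~Brunn, \emph{\"Uber Kurven ohne Wendepunkte}, Habilitationsschrift, M\"unchen, 1889.

\bibitem{gur} M.~A.~Gur, \emph{Hypersurfaces with central convex cross-sections}, arXiv:1605.02862.

\bibitem{imn1} S.~Ivanov, D.~Mamaev and A.~Nordskova, \emph{Banach's isometric subspace problem in dimension four}, Invent. Math. \textbf{233} (2023), 1393--1425.

\bibitem{imn2} S.~Ivanov, D.~Mamaev and A.~Nordskova, \emph{Local Blaschke--Kakutani ellipsoid characterization and Banach's isometric subspaces problem}, arXiv:2311.12231.

\bibitem{john} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R.~Courant on his 60th Birthday, Interscience, New York, 1948, 187--204.

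\bibitem{nagumo} M.~Nagumo, \emph{\"Uber die Lage der Integralkurven gew\"ohnlicher Differentialgleichungen}, Proc. Phys.-Math. Soc. Japan \textbf{24} (1942), 551--559.

\bibitem{olov} S.~P.~Olovjanischnikoff, \emph{On a characterization of the ellipsoid}, Uchen. Zap. Leningrad. Gos. Univ. Ser. Mat. \textbf{83} (1941), 114--128.

\bibitem{sor} B.~Solomon, \emph{Central cross-sections make surfaces of revolution quadric}, arXiv:0712.2796.

\bibitem{cpo} B.~Solomon, \emph{Surfaces with central convex cross-sections}, Comment. Math. Helv. \textbf{87} (2012), 243--270.

\bibitem{fig8} B.~Solomon, \emph{Central figure-8 cross-cuts make surfaces cylindrical}, arXiv:1509.04967.

\bibitem{soltan} V.~Soltan, \emph{Characteristic properties of ellipsoids and convex quadrics}, Aequationes Math. \textbf{93} (2019), 371--413.

\end{thebibliography}

\end{document}
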